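\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\KK}{\mathbf k}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The generalized Skolem problem for graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piontkovski asked whether one can decide, given a finitely presented graded algebra $A$ and integers $c$ and $n_0$, if $\dim A_n>c$ for some $n\ge n_0$. We prove that over a number field this problem is equivalent to the classical Skolem problem on zeros of linear recurrences. The recently announced solution of the latter therefore gives an affirmative answer. Independently of that solution, the problem is decidable over finitely generated fields of positive characteristic, and its unary version over a finite field is NP-complete. If the constant $c$ is replaced by $\varepsilon n$, for any fixed rational $\varepsilon>0$, the problem becomes undecidable over every field.

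The proof rests on a noncommutative persistence theorem with polynomial bounds. Once the Hilbert function has stayed bounded on an explicit initial interval, all later components of the algebra are cokernels of one computable matrix of linear recurrences. This also gives an effective dynamical Mordell--Lang theorem for the truncation functor on graded modules. In characteristic zero, it shows that each finitely presented graded algebra of linear growth embeds in a matrix algebra over $\KK[t]$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$. By an algebra we mean an associative algebra $A=\KK\oplus A_1\oplus A_2\oplus\dots$ given by finitely many generators of positive degrees and finitely many homogeneous relations. Its Hilbert function is $h_A(n)=\dim A_n$, and $A$ has \emph{linear growth} if $h_A$ is bounded. Modules are graded right modules, with the shift $M[n]_i=M_{n+i}$.

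Each value of $h_A$ can be found by linear algebra, but questions about all the values at once are much harder. Anick~\cite{anick} showed that the comparison of $h_A$ with a suitable recurrent sequence is undecidable. For algebras of linear growth, $h_A$ is eventually periodic if $A$ is Koszul~\cite{pp}, if $A$ is of type $FP_3$~\cite{pio06}, or if $\KK$ is algebraic over a finite field~\cite{pio}. On the other hand, Piontkovski~\cite{pio} encoded an arbitrary linear recurrence in an algebra of linear growth, so that $h_A$ jumps exactly at the zeros of the recurrence. Thus even the comparison of $h_A$ with a constant contains the \emph{Skolem problem}, which is to decide whether an integer linear recurrence has a zero term. This led him to the following question.

\begin{question}[Generalized Skolem problem, {\cite[Question~1.8]{pio}}]
\label{q:skolem}
The input consists of a presentation of a graded algebra $A$, for instance over $\Q$, and integers $c,n_0\ge 0$. Is it decidable whether $h_A(n)>c$ for some $n\ge n_0$?
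\end{question}

Nothing is assumed here about the growth of $A$ or the shape of its relations. We show that the problem is nevertheless no harder than its classical special case.

\begin{theorem}
\label{th:main}
\begin{enumerate}
\item[(a)] Over any number field, the generalized Skolem problem is many-one equivalent to the Skolem problem for integer recurrences.
\item[(b)] Over any finitely generated field of positive characteristic, the generalized Skolem problem is decidable.
\item[(c)] Over any fixed finite field, the problem with $n_0=0$, and with $c$ and all degrees written in unary, is NP-complete.
\end{enumerate}
\end{theorem}

The recent preprints of Jian and He~\cite[Theorem~1.1]{jh} and of Baccetti~\cite[Theorem~1.1]{bac}, both building on work of OpenAI, give an algorithm which computes the zero set of any integer linear recurrence as a finite set together with finitely many arithmetic progressions. With that theorem, part~(a) answers Question~\ref{q:skolem} affirmatively over $\Q$ and over every number field. None of the numbered results of the present paper depends on these preprints.

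Unbounded nondecreasing thresholds of size $o(n)$ can be handled as well, see Remark~\ref{rem:sublinear}. The next theorem strengthens Anick's result and shows that one cannot go further.

\begin{theorem}
\label{th:undecidable}
Fix any field $\KK$ and any rational $\varepsilon>0$. No algorithm decides, given $n_0$ and a presentation of $A$ with coefficients $0,\pm1$, whether $h_A(n)>\varepsilon n$ for some $n\ge n_0$. This holds even for algebras with $h_A(n)=O(n)$.
\end{theorem}

\medskip

Theorem~\ref{th:main} follows from a converse to the construction of~\cite{pio}: we recover a linear dynamical system from an arbitrary algebra of linear growth. As in Gotzmann's persistence theorem for commutative algebras~\cite{gotz}, the hypothesis involves only finitely many degrees. We call an algebra \emph{$D$-presented} if its generators and relations have degrees at most $D$. We call a module $D$-presented if it has finitely many generators and relations, all of degrees between $0$ and $D$.

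\begin{theorem}[Persistence]
\label{th:persistence}
Let $A$ be a $D$-presented algebra over any field, and suppose that
\begin{equation}
\label{eq:hyp}
h_A(n)\le C\qquad\text{for }0\le n\le 4C^3D^4 .
\end{equation}
Then $h_A(n)\le 2C^5D^4$ for all $n$. For each $D$-presented $A$-module $M$ there is a matrix $\Phi(n)$, of size independent of $n$, such that
$$
M_n\cong\coker\Phi(n)\qquad\text{for all } n\ge 10\,C^5D^6
$$
and each entry of $\Phi(n)$ is a linear recurrence in $n$ of order at most $C^3D^4$. The size of $\Phi$, and the number of field operations needed to compute these recurrences, are polynomial in $C$, $D$ and the length of the presentations.
\end{theorem}

In~\cite{pio}, problems on algebras of linear growth are interpreted as instances of a dynamical Mordell--Lang conjecture for the truncation functor $F(M)=M_{\ge1}[1]$. We prove this conjecture for all finitely presented modules and all algebraic conditions. For $n\ge1$, the module $F^nM$ is determined by its \emph{window}, that is, by the spaces $M_n,\dots,M_{n+D-1}$ and the maps between them given by the generators of $A$ (Lemma~\ref{lem:window}). An \emph{algebraic condition} $Y$ prescribes the dimensions of these spaces and imposes on the matrices of these maps a Boolean combination of polynomial equations, invariant under changes of bases.

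\begin{theorem}[Dynamical Mordell--Lang for truncation]
\label{th:dml}
Let $A$ be a $D$-presented algebra of linear growth, let $M$ be a $D$-presented module, and let $Y$ be an algebraic condition. Then $\{n\ge 1\mid F^nM\in Y\}$ is a Boolean combination of finite sets and zero sets of linear recurrences, which can be computed from $A$, $M$ and $Y$ by field operations. This set is eventually periodic in characteristic zero and $p$-automatic in characteristic $p$.
\end{theorem}

In particular, the Hilbert series of $M$ is rational in characteristic zero, and over a number field the algorithm of~\cite{jh,bac} computes it. By~\cite[Theorem~1.4]{pio}, the length of the non-periodic segment of $h_A$ admits no bound in terms of the numbers and degrees of the generators and relations. We show that the number of exceptional degrees does admit a bound in terms of $C$ and $D$. Also, algebras of linear growth satisfy a polynomial identity~\cite{ssw}, but finitely generated PI algebras need not embed in matrices~\cite{is}. In characteristic zero, ours do.

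\begin{theorem}
\label{th:char0}
Let $\KK$ have characteristic zero, and let $A$ be a $D$-presented algebra with $h_A(n)\le C$ for all $n$.
\begin{enumerate}
\item[(a)] The function $h_A$ differs from a periodic function in at most $\nu(C,D)$ degrees, where $\nu(C,D)$ depends neither on $A$ nor on $\KK$.
\item[(b)] The algebra $A$ is isomorphic to a graded subalgebra of $M_s(\KK[t])$ for some $s$.
\end{enumerate}
\end{theorem}

Both parts fail in positive characteristic. Our method is specific to bounded Hilbert functions, and it does not settle the rationality problem for Noetherian algebras recalled in~\cite{pio}.

\medskip

In Section~\ref{sec:ideals} we find a finite family of right ideals which are periodic from an explicit degree on. In Section~\ref{sec:system} we present every module by means of these ideals and obtain Theorems~\ref{th:persistence} and~\ref{th:dml}. Section~\ref{sec:constant} contains the algorithms of Theorem~\ref{th:main}, and Section~\ref{sec:char0} the proof of Theorem~\ref{th:char0}. The examples of Section~\ref{sec:examples} give the NP-hardness in Theorem~\ref{th:main}(c) and Theorem~\ref{th:undecidable}.

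\section{Normal words and periodic ideals}
\label{sec:ideals}

In this section and the next one, $A$ is a $D$-presented algebra satisfying~\eqref{eq:hyp}, with generators $X$ and relations $R$. Write each relation as $r=\sum_{x\in X}r_xx$.

\begin{lemma}
\label{lem:window}
Let $M$ be a $D$-presented module.
\begin{enumerate}
\item[(a)] For $j>D$, the sequence
$$
\bigoplus_{r\in R}M_{j-\deg r}\longrightarrow\bigoplus_{x\in X}M_{j-\deg x}\longrightarrow M_j\longrightarrow0
$$
is exact. The maps are $(v_r)_r\mapsto(\sum_rv_rr_x)_x$ and $(v_x)_x\mapsto\sum_xv_xx$. For $M=A$, it is exact for all $j\ge1$.
\item[(b)] Let $n\ge1$ and let $M'$ be any module. Suppose that linear maps $f\colon M_j\to M'_j$, $n\le j<n+D$, satisfy $f(vx)=f(v)x$ for $x\in X$ whenever both sides are defined. Then they extend uniquely to a homomorphism $M_{\ge n}\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left module $A_{\ge1}$ has generators $X$ and relations $\sum_xr_xx$, $r\in R$. Hence the cokernel of the first map in~(a) is $(M\otimes_AA_{\ge1})_j$. The kernel and the cokernel of $M\otimes_AA_{\ge1}\to M$ are $\Tor_1^A(M,\KK)$ and $\Tor_0^A(M,\KK)$. Both vanish in the stated degrees.

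For~(b), define $f$ in the degrees $j\ge n+D$ inductively by $f(\sum v_xx)=\sum f(v_x)x$. This is well defined by~(a), because $\sum_xf(vr_x)x=f(v)r=0$ for $v\in M_{j-\deg r}$.
\end{proof}

Order the words on $X$ by degree and then lexicographically. A word is \emph{normal} if it is not a linear combination of smaller words in $A$. The normal words form a basis of $A$, and their subwords are normal. Put
$$
\ell=CD^2,\qquad e=C\ell,\qquad N=5e^2\ell=5C^5D^6 .
$$
Then~\eqref{eq:hyp} says that $h_A(n)\le C$ for $n\le4e\ell$. Let $\Theta$ be the set of nonempty normal words of degree at most $\ell$. It has at most $e$ elements.

The next lemma is a weighted form of the pigeonhole argument behind Bergman's gap theorem, cf.~\cite{kl,bbl}.

\begin{lemma}
\label{lem:words}
Each normal word $w$ of degree at least $(e+1)\ell$ has a prefix $a\theta^e$ with $a\in\Theta\cup\{1\}$ and $\theta\in\Theta$.
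\end{lemma}

\begin{proof}
For $i=0,\dots,CD$, delete the first $i$ letters of $w$. They have total degree at most $\ell$, so the rest has a shortest prefix $u_i$ of degree at least $e\ell$. Each $u_i$ is normal, and its degree lies in $[e\ell,e\ell+D)$. There are at most $CD$ such words, so $u_i=u_j=u$ for some $i<j$.

Let $a$ and $a\theta$ be the prefixes of $w$ with $i$ and $j$ letters. Then $u$ is a prefix of $\theta u$, hence of the infinite word $\theta\theta\cdots$. Since $\deg u\ge e\ell\ge\deg\theta^e$, the word $u$ begins with $\theta^e$.
\end{proof}

For $\theta\in\Theta$, consider the right ideal $E^\theta=\theta^eA$. Left multiplication by $\theta$ is an endomorphism of this module, of degree $\deg\theta$. We need the following effective analogue of Fitting's lemma.

\begin{prop}
\label{pr:periodic}
Let $\theta\in\Theta$ have degree $m$. Then $\dim E^\theta_j\le C$ for all $j$, and left multiplication $\theta\colon E^\theta_j\to E^\theta_{j+m}$ is bijective for all $j\ge N$.
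\end{prop}

\begin{proof}
Write $E=E^\theta$. We first prove surjectivity. Let $a\in\Theta\cup\{1\}$, and let $\eta\in\Theta$ have degree $m'$. The $C+1$ elements
$$
\theta^{im'}a\,\eta^{(C-i)m},\qquad 0\le i\le C,
$$
have the same degree, which is at most $(e+1)\ell$. So they are linearly dependent. If $i$ is the least index occurring in a dependence, then the $i$-th element lies in $\theta^{im'+1}A$. Its two exponents are at most $e$. Multiplying by suitable powers of $\theta$ on the left and of $\eta$ on the right, we get
$$
\theta^ea\eta^e\in\theta^{e+1}A .
$$
By Lemma~\ref{lem:words}, it follows that $\theta^eA_n\subset\theta^{e+1}A$ for $n\ge(e+1)\ell$. Hence $\theta\colon E_j\to E_{j+m}$ is onto for $j\ge(2e+1)\ell$. We have $\dim E_j\le C$ for $j\le(2e+2)\ell$ by~\eqref{eq:hyp}, and surjectivity extends this bound to all $j$.

Call $j\ge(2e+1)\ell$ \emph{bad} if $\theta$ is not injective on $E_j$. At a bad degree we have $\dim E_{j+m}<\dim E_j$. So each residue class modulo $m$ contains at most $C$ bad degrees, and there are at most $Cm\le e$ in all. Consider $e+1$ consecutive intervals of length $(e+1)\ell$, the first starting at $(2e+1)\ell$. One of them, say $[s,s+(e+1)\ell)$, contains no bad degree, and
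$$
s\le(2e+1)\ell+e(e+1)\ell\le N .
$$

We claim that no degree $j\ge s$ is bad. By the choice of $s$, the map $\theta^{e+1}\colon E_j\to E_{j+(e+1)m}$ is bijective for $s\le j<s+D$. For these $j$ and for $v\in A_{j+m}$, define $\tau(v)\in E_j$ by
$$
\theta^{e+1}\tau(v)=\theta^ev .
$$
Uniqueness of the solution gives $\tau(vx)=\tau(v)x$ whenever both sides are defined. By Lemma~\ref{lem:window}(b), $\tau$ extends to a homomorphism $A_{\ge s+m}\to E[-m]$.

Uniqueness also gives $\tau(\theta y)=y$ for $y\in E_j$ with $s\le j<s+D$. These elements generate $E_{\ge s}$, because $E$ is generated in degree $em\le s$. Hence $\tau(\theta y)=y$ for all $y\in E_{\ge s}$, which proves the claim.
\end{proof}

\section{A construction of a dynamical system by an algebra}
\label{sec:system}

A \emph{linear recurrence of order at most $t$} is a sequence $(u_n)$, defined from some index on, which satisfies $\sum_{i=0}^tc_iu_{n+i}=0$ for all $n$ in its domain, with constants $c_i$ not all zero. It is specified by the $c_i$ and its initial terms. Sums and products of linear recurrences are linear recurrences. They can be computed, and their orders are bounded in terms of the original orders.

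For $\theta\in\Theta$, choose bases of the spaces $E^\theta_j$ with $N\le j<N+\deg\theta$. Transport them to all $j\ge N$ by left multiplication by $\theta$, using Proposition~\ref{pr:periodic}. In these bases, left multiplication by $\theta$ has the identity matrix. Right multiplication by a generator commutes with it, so its matrix is periodic in $j$. We identify $E^\theta_j$ with the span of the first $\dim E_j^\theta$ coordinate vectors of $\KK^C$, and pad all matrices with zeros.

\begin{lemma}
\label{lem:recurrence}
Let $\theta,\eta\in\Theta$, and let $u\in E^\theta$ be homogeneous. For $j\ge N$, let $L(j)$ be the matrix of the left multiplication $u\colon E^\eta_j\to E^\theta_{j+\deg u}$. Then the entries of $L(j)$ are linear recurrences of order at most $C\ell^2=C^3D^4$.
\end{lemma}

\begin{proof}
The elements $\alpha=\theta^{\deg\eta}$ and $\beta=\eta^{\deg\theta}$ have the same degree $T\le\ell^2$. The $C+1$ elements $\alpha^{C-i}u\beta^i$, $0\le i\le C$, lie in one component of $E^\theta$. By Proposition~\ref{pr:periodic}, there is a nontrivial relation $\sum_ic_i\alpha^{C-i}u\beta^i=0$. The matrix of left multiplication by $\alpha^{C-i}u\beta^i$ on $E^\eta_j$ is $L(j+iT)$. Therefore $\sum_ic_iL(j+iT)=0$ for all $j\ge N$.
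\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:persistence}]
For a finite set $V$ of homogeneous elements of a module, put
$$
P(V)=\bigoplus_{v\in V}\ \bigoplus_{a\in\Theta\cup\{1\}}\ \bigoplus_{\theta\in\Theta}E^\theta[-\deg v-\deg a].
$$
Map $P(V)$ to the submodule $VA$ by $y\mapsto vay$ on each summand. By Lemma~\ref{lem:words}, this homomorphism is onto in all degrees at least $(e+1)\ell+\max_{v\in V}\deg v$.

Let $V$ be the given set of generators of $M$. Put $P=P(V)$ and $n_1=D+(e+1)\ell$. Then $P$ is generated in degrees at most $n_1$, and $P\to M$ is onto in degrees at least $n_1$. Taking $M=A$, we obtain
$$
h_A(n)\le C(e+1)e\le2C^5D^4\qquad\text{for } n\ge n_1 .
$$
The smaller degrees are covered by~\eqref{eq:hyp}. This proves the first assertion.

Let $K$ be the kernel of $P\to M$. We claim that $K_{\ge n_1}$ is generated in the degrees from $[n_1,n_1+D)$. Take $p\in K_j$ with $j\ge n_1+D$, and write $p=\sum_xp_xx$ with $p_x\in P$. By Lemma~\ref{lem:window}(a), the images of the $p_x$ in $M$ have the form $\sum_rv_rr_x$. Here $\deg v_r\ge n_1$, so each $v_r$ lifts to some $\tilde v_r\in P$. The elements $p_x'=p_x-\sum_r\tilde v_rr_x$ lie in $K_{\ge n_1}$, and $p=\sum_xp'_xx$ because $\tilde v_rr=0$. The claim follows by induction on $j$.

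Let $W$ be a homogeneous basis of $K_{n_1}\oplus\dots\oplus K_{n_1+D-1}$. Then
\begin{equation}
\label{eq:presentation}
P(W)_n\longrightarrow P_n\longrightarrow M_n\longrightarrow0
\end{equation}
is exact for $n\ge2n_1$, and in particular for $n\ge2N$. All the shifts in $P$ and $P(W)$ are at most $n_1+D+\ell\le(e+4)\ell\le N$. So for $n\ge2N$ the first two terms of~\eqref{eq:presentation} are direct sums of spaces $E^\theta_j$ with $j\ge N$.

Each component $E^\eta\to E^\theta$ of the first map is left multiplication by an element of $E^\theta$, namely by a component of $wa$ for some $w\in W$ and $a\in\Theta\cup\{1\}$. By Lemma~\ref{lem:recurrence}, the entries of the padded matrix of this map are linear recurrences of the required order. Append to this matrix the columns of the diagonal projection onto the unused coordinates of the target. The new entries are periodic, with periods at most $\ell$. The resulting matrix $\Phi(n)$ has cokernel $M_n$ for all $n\ge2N=10\,C^5D^6$.

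It remains to estimate the cost. The module $P$ has at most $|V|e(e+1)$ summands, and $|W|$ is at most $CD$ times this number. So $\Phi$ has polynomial size. The set $\Theta$, the bases, the set $W$, and the coefficients and initial terms of the recurrences are all found by linear algebra in degrees $O(N)$. The components of $A$ in these degrees, with their multiplication maps, are computed successively by Lemma~\ref{lem:window}(a), and they have polynomial dimension. The components of $M$ are then computed from its presentation.
\end{proof}

We will use the following explicit coordinates on $\coker\Phi(n)$. Enumerate all minors of $\Phi$ so that the larger ones come first, ending with the empty minor $1$. The first minor which is nonzero at $n$ is called the \emph{pivot} at $n$. If it has rows $I$ and columns $J$, then the map
\begin{equation}
\label{eq:pivot}
y\longmapsto y_{I^c}-\Phi_{I^c,J}(n)\,\Phi_{I,J}(n)^{-1}y_I
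\end{equation}
identifies the cokernel with $\KK^{I^c}$, where $I^c$ is the set of the other rows. By Cramer's rule, the coefficients of~\eqref{eq:pivot} multiplied by the pivot are polynomials in the entries of $\Phi(n)$.

\begin{proof}[Proof of Theorem~\ref{th:dml}]
Since $h_A$ is bounded, we find a constant $C$ satisfying~\eqref{eq:hyp} by trying $C=1,2,\dots$. The indices $n<2N$ are inspected directly. Divide the other indices into finitely many classes according to the pivots at $n,\dots,n+D-1$. Minors of $\Phi$ are linear recurrences, so each class is a Boolean combination of zero sets of linear recurrences.

On each class the window of $F^nM$ has fixed dimensions. The generators of $A$ act on $P$ by periodic matrices. Hence, in the coordinates~\eqref{eq:pivot}, the matrix entries of the window are quotients of linear recurrences whose denominators do not vanish on the class. Substituting them in the equations of $Y$ and clearing denominators proves the first assertion.

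The zero set of a linear recurrence is eventually periodic in characteristic zero by the Skolem--Mahler--Lech theorem~\cite{lech}. It is $p$-automatic in characteristic $p$ by Derksen's theorem~\cite{derk}. Both classes of sets are closed under Boolean operations.
\end{proof}

\section{The case of a constant threshold}
\label{sec:constant}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $A$, $c$ and $n_0$, read off $D$ from the presentation and put
$$
C=\max\{c,h_A(0),\dots,h_A(n_0)\}.
$$
Compute $h_A(n)$ successively for $n\le n_2=\max(n_0,10\,C^5D^6)$. If $h_A(n)>c$ for some $n\ge n_0$ in this range, stop and answer ``yes''. Otherwise~\eqref{eq:hyp} holds, and we compute the matrix $\Phi$ of Theorem~\ref{th:persistence} for $M=A$. Let $\rho$ be its number of rows. For $n\ge n_2$ we have
$$
h_A(n)>c\iff\rank\Phi(n)<\rho-c .
$$
If $c\ge\rho$, the answer is ``no''. If $c<\rho$, it remains to decide whether the minors of size $\rho-c$, which form a finite list of explicit linear recurrences, have a common zero $n\ge n_2$.

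(a) Let $\KK$ be a number field. The coordinates of these minors in a basis of $\KK$ over $\Q$ are rational linear recurrences. The sum of their squares is a single rational recurrence with the same common zeros. After shifting the index and multiplying by a suitable geometric progression, we get one instance of the integer Skolem problem.

Conversely, let $(u_n)$ be an integer recurrence. After inspecting and discarding finitely many terms, we may assume that it has order $d\ge1$ and nonzero characteristic roots. Then~\cite[Corollary~5.1]{pio} constructs an algebra with $h_A(n+3)=2d+5$ if $u_n=0$, and $h_A(n+3)=2d+4$ otherwise. Take $c=2d+4$ and $n_0=3$.

(b) Over a finitely generated field of characteristic $p$, Derksen's algorithm~\cite{derk} determines the zero set of a linear recurrence, as a set recognized by a finite automaton in base $p$. Emptiness of a finite intersection of such sets is decidable.

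(c) Let $\KK=\F_q$ and $n_0=0$. Then $C=\max(c,1)$, and the computation above takes polynomial time up to and including the construction of $\Phi$. Let $G$ be the block diagonal matrix formed by the companion matrices of the entries of $\Phi$. It has polynomial size $s$, and the entries of $\Phi(n_2+j)$ are coordinates of $G^jg$ for an explicit vector $g$. Each value of the sequence $G^jg$ occurs for some $j<q^s$. Such a $j$, written in binary, is a certificate, which is checked by repeated squaring and one rank computation. So the problem is in NP. It is NP-hard by Proposition~\ref{pr:np} below.
\end{proof}

\begin{rema}
\label{rem:sublinear}
Let $(c_n)$ be a computable, nondecreasing, unbounded sequence of integers with $c_n=o(n)$. Then over any computable field one can decide whether $h_A(n)>c_n$ for some $n\ge n_0$.

Indeed, compute the values of $h_A$ until either such an $n$ appears or~\eqref{eq:hyp} is verified for some $C$. If no such $n$ exists, then $A$ has subquadratic growth, so $h_A$ is bounded by Bergman's theorem~\cite{kl,bbl}. Thus the search stops. Once~\eqref{eq:hyp} is verified, only the finitely many $n$ with $c_n<2C^5D^4$ remain to be checked.
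\end{rema}

\section{The case of a field of characteristic zero}
\label{sec:char0}

We keep the notation of Section~\ref{sec:system} with $M=A$.

\begin{proof}[Proof of Theorem~\ref{th:char0}]
(a) Schmidt~\cite{schmidt} proved that the zero set of a two-sided complex linear recurrence of order $t$ is a union of single numbers and arithmetic progressions, whose total number is bounded in terms of $t$. The number and the orders of the minors of $\Phi$ are bounded in terms of $C$ and $D$. Their terms lie in a finitely generated subfield of $\KK$, which embeds in $\mathbb C$. After a bounded number of initial terms is dropped, each minor extends to a two-sided recurrence.

Hence, outside a set of degrees of size bounded in terms of $C$ and $D$, the list of vanishing minors depends only on the residue of $n$ modulo some period. This list determines $h_A(n)$.

(b) By the Skolem--Mahler--Lech theorem, there are $n_3\ge2N$ and $T\ge1$ such that for $n\ge n_3$ the pivot depends only on $n$ modulo $T$. We may assume that $T$ is divisible by the degrees of all words in $\Theta$. Let $z$ be the endomorphism of $P$ which acts on each summand $E^\theta$ as left multiplication by $\theta^{T/\deg\theta}$. By Proposition~\ref{pr:periodic}, $P_{\ge n_3}$ is a free $\KK[z]$-module of finite rank.

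Let $\rho$ be the number of rows of $\Phi$. Define a linear map $\lambda\colon A_{\ge n_3}\to\KK^\rho$ on each $A_n$ as the map~\eqref{eq:pivot} multiplied by the pivot. It is injective on each $A_n$. Let $\Lambda(n)$ be the matrix of the composite $P_n\to A_n\to\KK^\rho$. Its entries are linear recurrences along each residue class modulo $T$. So there is a nonzero polynomial $f=\sum f_iz^i$ with $\sum_if_i\Lambda(n+iT)=0$ for all $n\ge n_3$.

Let $J$ be the image of $f(z)P_{\ge n_3}$ in $A$. It is an ungraded right ideal of finite codimension, contained in $A_{\ge n_3}$. Since $z$ has the identity matrix in our bases, $\lambda(J)=0$. Therefore $J\cap A_n=0$ for every $n\ge0$. The action of $A$ on $A/J$ thus gives a homomorphism $\pi\colon A\to M_s(\KK)$ which is injective on each $A_n$. The required embedding sends $a\in A_n$ to $t^n\pi(a)$.
\end{proof}

\begin{rema}
Both parts fail over $\F_p(\xi)$. Consider the algebra attached in~\cite[Sections~4 and~5]{pio} to Lech's sequence $(\xi+1)^n-\xi^n-1$. Its Hilbert function is not eventually periodic. Moreover, it has generators $a,b,c$ and a subspace $V\subset A_1$ such that $ac^nVb\ne0$ exactly when $n$ is a power of $p$. In an algebra of $s\times s$ matrices over a commutative ring, the vanishing of $ac^nVb$ for $s$ consecutive values of $n$ implies its vanishing for all larger $n$, by the Cayley--Hamilton theorem. So this algebra embeds in no such matrix algebra.
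\end{rema}

\section{Hard and undecidable examples}
\label{sec:examples}

The first example uses the encoding of truth assignments by residues due to Stockmeyer and Meyer~\cite{sm}.

\begin{prop}[Algebra by a Boolean formula]
\label{pr:np}
The problem in Theorem~\ref{th:main}(c) is NP-hard, even for monomial algebras.
\end{prop}

\begin{proof}
Take an instance of 3-SAT with $s\ge1$ clauses. Let an integer $n\ge1$ assign the value ``true'' to the $i$-th variable if and only if the $i$-th prime divides $n$. Every assignment arises in this way. The $t$-th clause is satisfied exactly when $n$ is congruent modulo $m_t$ to an element of a certain set $S_t\subset\{1,\dots,m_t\}$. Here $m_t$ is a product of at most three of these primes, so it is polynomially bounded.

For each $t$, take a generator $z_t$ of degree $m_t$, and generators $y_{t,r,i}$ of degree $r$ for $r\in S_t$ and $0\le i\le s$. Declare all products of two generators to be zero, except $z_tz_t$ and $y_{t,r,i}z_t$. If $n\ge1$ satisfies $\sigma(n)$ clauses, then
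$$
h_A(n)=(s+1)\sigma(n)+\#\{t\mid m_t\text{ divides }n\}.
$$
This exceeds $c=s(s+1)-1$ if and only if $\sigma(n)=s$. Finally, $h_A(0)=1\le c$.
\end{proof}

For the second example we simulate a counter machine by semigroup relations, a classical technique surveyed in~\cite{ks}. A \emph{counter machine} has finitely many states and finitely many counters with nonnegative integer values. Each state $q$ carries an instruction of one of two kinds.
\begin{itemize}
\item An \emph{increment} adds one to a specified counter and passes to a state $q'$.
\item A \emph{test} passes to a state $q''$ if a specified counter is zero. Otherwise it subtracts one from this counter and passes to a state $q'$.
\end{itemize}
A configuration consists of a state and the values of the counters. It is \emph{periodic} if the machine started in it returns to it. Blondel, Cassaigne and Nichitiu~\cite{bcn} proved that the existence of a periodic configuration is undecidable. We include a proof of the version we need.

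\begin{lemma}
\label{lem:machine}
It is undecidable whether a two-counter machine has a periodic configuration. This holds even for machines in which every run contains infinitely many tests finding the second counter zero.
\end{lemma}

\begin{proof}
By Minsky's theorem~\cite{minsky}, it is undecidable whether a two-counter machine with an additional halting state halts when started in its initial state with zero counters. Given such a machine, add a third counter and increment it after each instruction. Replace the halting state by a routine which empties the three counters in turn and passes to the initial state. A periodic run can stay neither inside this routine nor outside it. So it passes through the initial configuration and then reaches the routine again. Hence the new machine has a periodic configuration if and only if the original one halts.

Now apply Minsky's reduction to two counters. The values $r_1,r_2,r_3$ are stored in the first counter as $2^{r_1}3^{r_2}5^{r_3}w$ with $w$ prime to $30$. Each instruction becomes a routine which multiplies by a prime, or divides by it when possible. Apart from a bounded number of steps, such a routine consists of a loop emptying the first counter into the second, followed by a loop emptying the second into the first. So it ends with the second counter zero, wherever and with whatever values it is started. Begin each routine by raising the first counter to $1$ if it is zero. Then every run of the two-counter machine eventually follows a run of the three-counter machine, with $w$ fixed. Thus either both machines have a periodic configuration or neither has.
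\end{proof}

Fix a machine as in Lemma~\ref{lem:machine}, with $s$ increments and $t$ tests. Take as generators of degree one its states and six further letters $a,x,u,v,y,b$. A \emph{complete word}
$$
a\,x^iu^j\,q\,v^{j'}y^l\,b
$$
represents the configuration with state $q$ and counter values $i$ and $l$. The letters $u$ and $v$ serve as free space. Subwords of complete words are called \emph{admissible}. A word is admissible if and only if all its two-letter subwords are.

For each state $q$ acting on the first counter, introduce the following rules, where $g$ runs over $\{a,x\}$:
$$
\begin{array}{ll}
uq\to qv,&\\
gqv\to gxq'&\text{if $q$ is an increment,}\\
aq\to aq'',\quad gxq\to gq'v&\text{if $q$ is a test.}
\end{array}
$$
For the states acting on the second counter, use the mirror images of these rules, with $a,x,u$ interchanged with $b,y,v$. Let $B$ be the algebra in which all inadmissible two-letter words are zero and the two sides of each rule are equal.

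\begin{prop}[Algebra by a counter machine]
\label{pr:machine}
Put $\alpha=4+6s+4t$ and $\beta=7s+4t-2$. If the machine has no periodic configuration, then $h_B(n)=\alpha n-\beta$ for all $n\ge2$. Otherwise, $h_B(n)>\alpha n-\beta$ for all large $n$. In both cases $h_B(n)=O(n)$.
\end{prop}

\begin{proof}
The letters that may precede $u$ are the same as those that may precede a state, namely $a,x,u$. The letters that may follow $v$ are the same as those that may follow a state, namely $v,y,b$. Hence applying a rule, in either direction and in any context, preserves admissibility.

Let $\Gamma_n$ be the directed graph whose vertices are the admissible words of length $n$ and whose arrows are the applications of the rules. By the previous paragraph, $h_B(n)$ is the number of connected components of $\Gamma_n$. At most one arrow leaves each vertex. So each component contains either exactly one sink and no cycle, or exactly one directed cycle and no sink. Therefore
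\begin{equation}
\label{eq:count}
h_B(n)=\#\{\text{sinks of }\Gamma_n\}+\#\{\text{directed cycles of }\Gamma_n\}.
\end{equation}

We count the sinks for $n\ge2$. There are $2n+1$ words of length $n$ of the form $x^iu^j$ or $ax^iu^j$, and as many mirror images. This gives $4n+2$ sinks containing no state. By symmetry, it remains to consider a state $q$ acting on the first counter. The $2n-1$ admissible words beginning with $q$ are sinks. If $q$ is a test, then the other sinks containing it are the $2n-3$ admissible words beginning with $xq$. If $q$ is an increment, then the other sinks are the words $wqw'$, where $w$ is a nonempty word $x^i$ or $ax^i$, and $w'$ is a possibly empty word $y^l$ or $y^lb$. There are $4n-6$ of these. The total is
$$
(4n+2)+t(4n-4)+s(6n-7)=\alpha n-\beta .
$$

Suppose that $\Gamma_n$ has a directed cycle. Add the letters $a$ and $b$ to the ends of its words where they are missing. We get a cycle of complete words using the same rules. The rules $uq\to qv$ and their mirror images do not change the configuration. They move a fixed state in a fixed direction, so they cannot form a cycle by themselves. Each other rule performs one step of the machine. Thus the machine has a periodic configuration. By the choice of the machine, the cycle also uses a rule $qb\to q''b$. Only $O(n)$ admissible words of length $n$ contain a state followed by $b$, so there are $O(n)$ cycles.

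Conversely, suppose that the machine has a periodic configuration. Represent it by a complete word of large length $n$. The counters are bounded along its run, so all the words obtained from it have $j+j'>0$. No such complete word is a sink. Hence $\Gamma_n$ has a directed cycle. All the assertions now follow from~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undecidable}]
Write $\varepsilon=r/r'$ with positive integers $r$ and $r'$, and note that $\beta>0$. Let $A$ be the direct sum, with common unit, of $r$ copies of $B$ and $r\beta$ copies of the polynomial algebra in one variable. Give all its generators the degree $d=r'\alpha$, and put $n_0=2d$. Then $h_A$ vanishes in the degrees not divisible by $d$, and for $n\ge2$ we have
$$
h_A(dn)-\varepsilon dn=r\bigl(h_B(n)-\alpha n+\beta\bigr).
$$
By Proposition~\ref{pr:machine}, $h_A(n)=O(n)$, and $h_A(n)>\varepsilon n$ for some $n\ge n_0$ if and only if the machine has a periodic configuration. This is undecidable by Lemma~\ref{lem:machine}.
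\end{proof}

\end{document}
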